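\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mov}{Mov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
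\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\title[A short proof of the isotriviality conjecture]{A short proof of the
isotriviality of families of canonically polarized manifolds over a special base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Taji's theorem that canonically polarized manifolds
cannot vary in a smooth family over a special quasi-projective base. Starting
from the Viehweg--Zuo sheaf, we use Yau's theorem, the Bochner formula and
textbook facts about volumes. Minimal models, foliations and slope stability are
not needed.
\end{abstract}

\maketitle

\section{Introduction}

A smooth family of complex curves of genus at least two has constant moduli
whenever its base is $\bP^1$, $\bC$, $\bC^*$ or an elliptic curve. This was
predicted by Shafarevich and proved by Parshin and Arakelov. Campana proposed
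that the statement persists in all dimensions, with canonically polarized
manifolds as fibres and his \emph{special} varieties~\cite{Ca04} as bases.

Throughout, $f^\circ:X^\circ\to Y^\circ$ is a smooth projective family of
canonically polarized manifolds over a smooth complex quasi-projective variety,
and $Y$ is any smooth projective compactification of $Y^\circ$ whose boundary
$D$ is a simple normal crossing (snc) divisor. The variation $\Var(f^\circ)$ is
the dimension of the image of the map $\mu:Y^\circ\to\mathfrak M$ to the coarse
moduli space. The family is \emph{isotrivial} when $\Var(f^\circ)=0$.

\begin{conjecture}[Campana's Isotriviality Conjecture]\label{iso}
When $Y^\circ$ is special, $f^\circ$ is isotrivial.
\end{conjecture}

\begin{defn}[Special Varieties]\label{special}
The variety $Y^\circ$ is \emph{special} if for no $p>0$ does
$\Omega^p_Y(\log D)$ contain an invertible subsheaf of Kodaira dimension at
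least $p$.
\end{defn}

For families of maximal variation there is an earlier prediction of Viehweg.

\begin{conjecture}[Viehweg's Conjecture]\label{VC}
When $\Var(f^\circ)=\dim Y$, the divisor $K_Y+D$ is big.
\end{conjecture}

The known proofs of Conjecture~\ref{iso} start from the following theorem of
Viehweg and Zuo, as refined by Jabbusch and Kebekus. It is the only result about
families that we use.

\begin{thm}[{Viehweg--Zuo Sheaves, \cite[Thm.~1.4]{VZ02}, \cite[Thm.~1.4]{JK11a}}]\label{VZ}
Suppose that $\Var(f^\circ)>0$. For some $m>0$ there is an invertible subsheaf
$\sL\subseteq\Sym^m\Omega_Y(\log D)$ with $\kappa(\sL)\geq\Var(f^\circ)$ which,
at the generic point of $Y$, lies in the $m$-th symmetric power of the image of
$d\mu:\mu^*\Omega_{\mathfrak M}\to\Omega_{Y^\circ}$.
\end{thm}

The difficulty is to pass from these symmetric tensors to pluricanonical forms.
Jabbusch and Kebekus~\cite{JK11b} did so for $\dim Y\leq3$. In arbitrary
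dimension, Conjecture~\ref{VC} was proved by Campana and P\u{a}un~\cite{CP15}
and Conjecture~\ref{iso} by Taji~\cite{Taj16}. Both proofs combine the orbifold
generic semi-positivity theorem of~\cite{CP15} with the minimal models
of~\cite{BCHM}.

The simplest proof of Conjecture~\ref{iso} known to us replaces minimal models
by the results of~\cite{CP19}; see~\cite{Cla16} for an account. It requires
orbifold cotangent sheaves on adapted covers, the duality between
pseudo-effective divisors and movable curves, Harder--Narasimhan filtrations and
the tensor product theorem for movable classes, an algebraicity criterion for
foliations, and the positivity of relative log canonical bundles.
Schnell~\cite{Sch17} removed the first of these in the case of a reduced
boundary, which is the case needed for Conjecture~\ref{VC}. The recent version
for stacks~\cite{CMZ26} follows the same route. We reprove Taji's theorem from
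Theorem~\ref{VZ} without any of the tools just listed.

\begin{thm}[Isotriviality over Special Bases]\label{main}
If $n:=\Var(f^\circ)$ is positive, then $\Omega^n_Y(\log D)$ contains an
invertible subsheaf of Kodaira dimension at least $n$. In particular,
Conjecture~\ref{iso} is true.
\end{thm}

The case $n=\dim Y$ gives back the theorem of Campana and P\u{a}un.

\begin{cor}[Maximal Variation]
Conjecture~\ref{VC} is true.
\end{cor}

The proof has two steps. First, local computations turn Theorem~\ref{VZ} into a
tensor of some degree $N$ on an $n$-dimensional orbifold $(Z,\Delta)$, vanishing
along a nef and big divisor $A$. They also reduce Theorem~\ref{main} to the
bigness of $K_Z+\Delta$ (Section~\ref{sec:VZ}). Second, we bound from below the
volume of $L=K_Z+\Delta+tA$, uniformly in those $t\geq0$ for which $L$ is big.
For a nef divisor $P$ on a birational model $W\to Z$, the Bochner formula
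(Section~\ref{sec:bochner}) gives
\[
A\cdot P^{n-1}\leq N\,(L+2K_{W/Z})\cdot P^{n-1}.
\]
We take for $P$ a Fujita approximation of $L$. The obstacle is the term
$K_{W/Z}\cdot P^{n-1}$, and it is to dispose of such exceptional terms
that~\cite{Taj16} passes to a minimal model. Our key observation
(Lemma~\ref{key}) is that, for suitable base point free $P$, this term is at
most $n+1$ times the volume lost in the approximation. For the usual
approximation by multiplier ideals the loss is small enough
(Section~\ref{sec:last}).

\subsection{Sources of the ideas}
The reduction in Section~\ref{sec:VZ} is a streamlined form of the one
in~\cite{JK11b,Taj16}, based on Campana's orbifold base. The concluding argument
with Teissier's inequality and a threshold comes from~\cite{CP15}.

The use of Yau's theorem and the Bochner formula to bound subsheaves of tensor
bundles is due to Enoki~\cite{Eno88}; see~\cite{GT22} for minimal orbifold
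pairs. The work closest to ours is~\cite{CP16}, where Theorem~\ref{bochner} is
proved for reduced boundaries by means of uniform estimates for conic metrics,
and where approximate Zariski decompositions are set aside as too inaccurate to
give bigness. Here an integration by parts takes the place of those estimates.

Fujita approximations with $K_{W/Z}\cdot P^{n-1}\to0$ were conjectured by
Li~\cite{Li21} and recently constructed by Trusiani~\cite[Thm.~B]{Tru26}, for
the purposes of K-stability. Proposition~\ref{approx} is a weak form of that
theorem. Trusiani also uses asymptotic multiplier ideals, together with a bound
on individual discrepancies and the orthogonality theorem for positive
intersection products. Lemma~\ref{key} lets us prove what we need without these
last two ingredients.

\section{Preliminaries}

This section fixes the language and states the classical results that we quote.
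Only integral or infinite multiplicities occur in the isotriviality problem, so
we consider no others.

\begin{defn}[Smooth Pairs]\label{pairs}
A \emph{smooth pair} $(Z,\Delta)$ consists of a smooth projective variety $Z$ of
dimension $n\geq1$ and a $\bQ$-divisor with snc support of the form
\[
\Delta=\sum_\Gamma\Bigl(1-\frac1{m(\Gamma)}\Bigr)\Gamma,
\qquad m(\Gamma)\in\{1,2,\dots\}\cup\{\infty\}.
\]
Here $\Gamma$ runs over the prime divisors of $Z$, and the \emph{multiplicity}
$m(\Gamma)$ equals $1$ for all but finitely many of them.
\end{defn}

\begin{defn}[Charts and $\cC$-Tensors]\label{tensors}
Let $z_1,\dots,z_n$ be local analytic coordinates in which
$\Delta=\sum(1-1/m_i)\{z_i=0\}$. The associated \emph{chart} is the map
$\gamma:w\mapsto z$ with $z_i=w_i^{m_i}$ if $m_i<\infty$ and $z_i=w_i$ if
$m_i=\infty$.

Let $A$ be a divisor on $Z$ and let $N\geq1$. A rational section $s$ of
$\Omega_Z^{\otimes N}\otimes\sO_Z(-A)$ is a \emph{$\cC$-tensor of degree $N$ with
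values in $\sO_Z(-A)$} if, in every chart and after trivializing $\sO_Z(-A)$,
the tensor $\gamma^*s$ has holomorphic coefficients with respect to the forms
$dw_i$ (for $m_i<\infty$) and $dw_i/w_i$ (for $m_i=\infty$). When $A=0$ we do
not mention the values.
\end{defn}

\begin{rem}[Elementary Properties]\label{elem}
By Hartogs' theorem, it suffices to test the condition at general points of each
prime divisor. A $\cC$-tensor has at most logarithmic poles along
$\lceil\Delta\rceil$, because $dw_i=(w_i/m_i)\,\gamma^*(dz_i/z_i)$ for finite
$m_i$. We shall also use the fact that the pull-back of a logarithmic tensor
under a dominant map has at most logarithmic poles at the general point of any
prime divisor.
\end{rem}

If all multiplicities are finite, the charts make $(Z,\Delta)$ a compact
connected orbifold. Functions, forms and metrics on $(Z,\Delta)$ are called
smooth, or K\"ahler, if they are so in the charts. Smooth forms on $Z$ are
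smooth on $(Z,\Delta)$, and Stokes' theorem and the Poincar\'e inequality hold
as on a manifold. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and
$\Ric\omega=-dd^c\log\omega^n$ in charts.

\begin{thm}[{Yau's Theorem for Orbifolds, \cite{Yau78,Fau19}}]\label{yau}
Let $\omega_0$ be a K\"ahler form on a smooth pair with finite multiplicities.
Every smooth positive volume form on the pair with total mass $\int\omega_0^n$
equals $\omega^n$ for a K\"ahler form $\omega=\omega_0+dd^c\varphi$, with
$\varphi$ smooth.
\end{thm}

\begin{notation}[Divisors on Models]\label{models}
A \emph{model} of $Z$ is a birational morphism $\pi:W\to Z$ with $W$ smooth and
projective. Divisors on different models are added and intersected after pulling
them back to a common model, and we omit the pull-backs from the notation. We
write $P\preceq Q$ if $Q-P$ is $\bQ$-linearly equivalent to an effective
$\bQ$-divisor. If $P\preceq Q$ are both nef, then
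\begin{equation}\label{mono}
Q^n-P^n=(Q-P)\cdot\sum_{i=0}^{n-1}Q^i\cdot P^{n-1-i}\geq(Q-P)\cdot P^{n-1}\geq0,
\end{equation}
and likewise $G\cdot P^{n-1}\leq G\cdot Q^{n-1}$ for nef $G$. If
$|L|\neq\emptyset$, then $\Mov(L)$ denotes the moving part of $|L|$ on a model
that resolves the base ideal. It is base point free.
\end{notation}

Recall from~\cite[\S2.2.C]{Laz04} that the volume is a continuous function on
$N^1(Z)_\bR$, homogeneous of degree $n$ and positive exactly on the big cone. It
is monotone for $\preceq$, it is unchanged by pull-back to a model, and it does
not decrease under push-forward from a model. For nef $P$ it equals $P^n$.
Besides Kawamata--Viehweg vanishing, we need the following facts.

\begin{thm}[Classical Facts on Volumes]\label{facts}
Let $Z$ be a smooth projective variety of dimension $n$. Let $P$ and $Q$ be nef
$\bQ$-divisors and $L$ a big divisor on $Z$.
\begin{enumerate}
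\item\label{teissier} \textup{(Teissier, \cite[Thm.~1.6.1]{Laz04})}
$Q\cdot P^{n-1}\geq(Q^n)^{1/n}(P^n)^{(n-1)/n}$.
\item\label{siu} \textup{(Siu, \cite[Thm.~2.2.15, Ex.~2.2.33]{Laz04})}
$\vol(P-Q)\geq P^n-n\,Q\cdot P^{n-1}$.
\item\label{fujita} \textup{(Fujita, \cite[\S11.4.A]{Laz04})}
$\vol(L)=\sup_j\Mov(jL)^n/j^n$, where $j$ runs over the positive integers with
$|jL|\neq\emptyset$.
\item\label{del} \textup{(\cite{DEL00}, \cite[\S\S11.1--11.2]{Laz04})}
The asymptotic multiplier ideals $\sJ_k=\sJ(\|kL\|)$ are non-zero, and
$\sJ_k^{\,j}$ contains the base ideal of $|jkL|$ for all $j,k\geq1$. There is a
divisor $G_0$ such that $\sO_Z(kL+G_0)\otimes\sJ_k$ is globally generated for
all $k\geq1$.
\end{enumerate}
\end{thm}

\section{The orbifold Bochner inequality}\label{sec:bochner}

The next inequality is our substitute for generic semi-positivity. Following
Enoki, we prove it by prescribing the Ricci curvature of a metric in the class
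of $P$.

\begin{thm}[Degree Bound for $\cC$-Tensors]\label{bochner}
Let $(Z,\Delta)$ be a smooth pair of dimension $n$ carrying a non-zero
$\cC$-tensor $s$ of degree $N$ with values in $\sO_Z(-A)$. Let $B$ be a nef
$\bQ$-divisor such that $K_Z+\Delta+B$ is big. Then, for every nef $\bQ$-divisor
$P$,
\begin{equation}\label{degree}
A\cdot P^{n-1}\leq N\,(K_Z+\Delta+B)\cdot P^{n-1}.
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1: Reductions.} By continuity we may assume that $B$ and $P$ are
ample. We may also assume that all multiplicities are finite. Indeed, for a
large integer $m$ put $\Delta'=\Delta-\frac1m\lfloor\Delta\rfloor$, so that
$K_Z+\Delta'+B$ is still big. If $z=w^m$, then $dz/z=m\,dw/w$ and $z^N=w^{mN}$.
Hence $s^{\otimes m}$ is a $\cC$-tensor on $(Z,\Delta')$ of degree $mN$ with
values in $\sO_Z(-mA+N\lfloor\Delta\rfloor)$. The inequality for this tensor is
\[
(mA-N\lfloor\Delta\rfloor)\cdot P^{n-1}\leq mN\,(K_Z+\Delta'+B)\cdot P^{n-1},
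\]
which is equivalent to~\eqref{degree}.

\smallskip\noindent\textbf{Step 2: The metric.} Let $\sigma_i$ be sections
defining the components of $\Delta$, with multiplicities $m_i$, and fix smooth
metrics on their line bundles. Choose K\"ahler forms $\omega_P\in c_1(P)$ and
$\beta\in c_1(B)$ and a volume form $dV_Z$ on the manifold $Z$. For small $a>0$,
\[
\omega_0=\omega_P+a\,dd^c\sum_i|\sigma_i|^{2/m_i}
\qquad\text{and}\qquad
dV=\frac{dV_Z}{\prod_i|\sigma_i|^{2(1-1/m_i)}}
\]
are a K\"ahler form and a smooth positive volume form on $(Z,\Delta)$. The form
$\theta=dd^c\log dV+\beta$, computed in charts, comes from a smooth form on $Z$
representing $c_1(K_Z+\Delta+B)$. Fix $C$ with
$-C\omega_0\leq\theta\leq C\omega_0$.

For some integer $r>0$, the divisor $r(K_Z+\Delta+B)$ is integral and has a
section $\sigma\neq0$. Give its line bundle a metric with curvature $r\theta$
such that $|\sigma|^2\leq\frac12$. For $0<\eps<\frac12$ put
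\[
u=\log(|\sigma|^2+\eps),\qquad\rho=\frac{\eps}{|\sigma|^2+\eps}.
\]
As a function of $\log|\sigma|^2$, the function $u$ is convex with derivative
$1-\rho$. Therefore
\begin{equation}\label{ddcu}
dd^cu\geq-(1-\rho)\,r\theta.
\end{equation}
By Theorem~\ref{yau} there is a K\"ahler form $\omega=\omega_0+dd^c\varphi$ on
$(Z,\Delta)$, depending on $\eps$, with
\[
\omega^n=c_\eps\,e^{u/r}\,dV,\qquad\int\varphi\,\omega_0^n=0.
\]
Since $|\sigma|^2\leq e^u\leq1$, the normalizing constants $c_\eps$ are bounded,
and
\begin{equation}\label{density}
\omega^n\leq C_1\,\omega_0^n\quad\text{with $C_1$ independent of $\eps$.}
\end{equation}
Set $\eta=\theta+\frac1r\,dd^cu+C\rho\,\omega_0$. By~\eqref{ddcu} we have
$\eta\geq\rho(\theta+C\omega_0)\geq0$. Moreover
$-\Ric\omega=\theta-\beta+\frac1r\,dd^cu\leq\eta$.

\smallskip\noindent\textbf{Step 3: The Bochner formula.} Because $\omega$ is
K\"ahler, the $\omega$-trace of the curvature of the cotangent bundle of a chart
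is the endomorphism defined by $-\Ric\omega$. As $-\Ric\omega\leq\eta$ and
$\eta\geq0$, its eigenvalues are at most $\tr_\omega\eta$. On the $N$-th tensor
power they are therefore at most $N\tr_\omega\eta$. Give $\sO_Z(A)$ a smooth
metric, with curvature $\alpha$. Since $s$ is holomorphic in the charts, the
Bochner formula gives, for every $\delta>0$,
\[
dd^c\log(|s|^2+\delta)\wedge\omega^{n-1}\geq
\frac{|s|^2}{|s|^2+\delta}\,(\alpha-N\eta)\wedge\omega^{n-1}.
\]
The left side has integral zero. Letting $\delta\to0$, we find
$\int\alpha\wedge\omega^{n-1}\leq N\int\eta\wedge\omega^{n-1}$, that is,
\begin{equation}\label{almost}
A\cdot P^{n-1}\leq N\,(K_Z+\Delta+B)\cdot P^{n-1}
+NC\int\rho\,\omega_0\wedge\omega^{n-1}.
\end{equation}

\smallskip\noindent\textbf{Step 4: The error term.} We show that the last
integral tends to $0$ with $\eps$. Put $\chi=u/\log\eps$. Then $0\leq\chi\leq1$,
and $\chi\to0$ wherever $\sigma\neq0$. By convexity of the exponential,
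$\rho=\eps^{1-\chi}\leq\eps+\chi$. Since $\int\omega_0\wedge\omega^{n-1}=P^n$,
it suffices to treat $\chi$ in place of $\rho$.

Write $\|\psi\|^2=\int d\psi\wedge d^c\psi\wedge\omega^{n-1}$. Substituting
$\omega_0=\omega-dd^c\varphi$, integrating by parts and applying the
Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{CS}
\int\chi\,\omega_0\wedge\omega^{n-1}\leq\int\chi\,\omega^n+\|\chi\|\,\|\varphi\|.
\end{equation}
The first term on the right tends to $0$ by~\eqref{density} and dominated
convergence. Next, \eqref{ddcu} gives $dd^c\chi\leq rC\omega_0/|\log\eps|$, so
that
\[
\|\chi\|^2=\int(1-\chi)\,dd^c\chi\wedge\omega^{n-1}
\leq\frac{rC\,P^n}{|\log\eps|}\longrightarrow0.
\]
Finally, consider the sum of non-negative terms
\[
I=\sum_{i=0}^{n-1}\int d\varphi\wedge d^c\varphi\wedge\omega^i\wedge\omega_0^{n-1-i}
=\int\varphi\,(\omega_0^n-\omega^n)=-\int\varphi\,\omega^n.
\]
By~\eqref{density} and the Poincar\'e inequality for $\omega_0$, we have
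$I\leq C_1\int|\varphi|\,\omega_0^n\leq C_2\,I^{1/2}$, with $C_2$ independent of
$\eps$. Hence $\|\varphi\|^2\leq I\leq C_2^2$. Thus the right side
of~\eqref{CS} tends to $0$, and \eqref{almost} yields~\eqref{degree}.
\end{proof}

\section{Viehweg--Zuo tensors on the orbifold base}\label{sec:VZ}

We now reduce Theorem~\ref{main} to a statement about smooth pairs. The pair
$(Y,D)$ stays fixed. Let $h:Y\dashrightarrow Z$ be a dominant rational map to a
smooth projective variety of dimension $n\geq1$. It is defined at the generic
point of every prime divisor $\Theta\subset Y$. If $\Theta$ dominates a prime
divisor $\Gamma\subset Z$, then near a general point of $\Theta$ there are
analytic coordinates in which $\Theta=\{y_1=0\}$, $\Gamma=\{z_1=0\}$ and
\[
h(y)=(y_1^e,y_2,\dots,y_n),\qquad e=\ord_\Theta h^*\Gamma.
\]
We call this the \emph{normal form} of $h$ along $\Theta$.

\begin{defn}[Orbifold Base]\label{base}
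The \emph{orbifold base} of $h$ is $\Delta=\sum(1-1/m(\Gamma))\,\Gamma$, where
\[
m(\Gamma)=\min\{\ord_\Theta h^*\Gamma\;:\;\Theta\not\subseteq D
\text{ is a prime divisor of $Y$ dominating }\Gamma\}
\]
and $\min\emptyset=\infty$. We say that $h$ is \emph{prepared} if $\Delta$ has
snc support and every prime divisor of $Y$ dominates either $Z$ or a prime
divisor of $Z$.
\end{defn}

The sum is finite: $h$ is smooth on a dense open set $U\subseteq Y^\circ$, and
$m(\Gamma)=1$ whenever $\Gamma$ meets the open set $h(U)$.

\begin{prop}[Comparison with the Orbifold Base]\label{compare}
The map $h$ becomes prepared after $Z$ is replaced by a suitable model. If $h$
is prepared, the following hold.
\begin{enumerate}
\item\label{down} If $\tau$ is a rational section of $\Omega_Z^{\otimes N}$ and
$h^*\tau\in H^0\bigl(Y,\Omega_Y(\log D)^{\otimes N}\bigr)$, then $\tau$ is a
$\cC$-tensor on $(Z,\Delta)$.
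\item\label{up} There is an invertible subsheaf
$\sG\subseteq\Omega^n_Y(\log D)$ with $\kappa(\sG)\geq\kappa(K_Z+\Delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
By flattening and resolution of singularities, we may replace $Z$ by a model
over which the graph of $h$ is equidimensional. Then every prime divisor of $Y$
has image of codimension at most one. This remains true on any higher model,
where the old multiplicities are unchanged and the exceptional divisors have
multiplicity $\infty$. A log resolution of $(Z,\Delta)$ therefore makes $h$
prepared.

\eqref{down} We test $\tau$ at a general point of a prime divisor $\Gamma$. If
$m(\Gamma)<\infty$, choose $\Theta\not\subseteq D$ attaining the minimum. The
normal form along $\Theta$ is a projection followed by the chart $\gamma$. Since
$h^*\tau$ is holomorphic there, so is $\gamma^*\tau$.

If $m(\Gamma)=\infty$, choose a prime divisor $\Theta$ dominating $\Gamma$ on a
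model of $Y$ where $h$ is a morphism. By Remark~\ref{elem}, $h^*\tau$ has at
most logarithmic poles along $\Theta$. In the normal form
$h^*(dz_1/z_1)=e\,dy_1/y_1$. Hence the coefficients of $\tau$ with respect to
$dz_1/z_1,dz_2,\dots,dz_n$ pull back to holomorphic functions, and so are
holomorphic.

\eqref{up} Let $\sG\subseteq\Omega^n_Y(\log D)$ be the saturated subsheaf that
agrees generically with $h^*\Omega_Z^n$. It is reflexive of rank one, hence
invertible, and it is a subbundle in codimension one. Take $l>0$ with $l\Delta$
integral, and view $\xi\in H^0(Z,l(K_Z+\Delta))$ as a rational pluricanonical
form. It is enough to show that $h^*\xi$ is a regular section of
$\sG^{\otimes l}$, or equivalently that it is a regular section of
$\Omega^n_Y(\log D)^{\otimes l}$ at the general point of each prime divisor
$\Theta\subset Y$.

This is clear if $\Theta$ dominates $Z$, and follows from Remark~\ref{elem} if
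$\Theta\subseteq D$. Otherwise $\Theta$ dominates a prime divisor $\Gamma$, and
in the normal form $e\geq m:=m(\Gamma)$. A local generator of
$\sO_Z(l(K_Z+\Delta))$ then pulls back to
\[
h^*\frac{(dz_1\wedge\dots\wedge dz_n)^{\otimes l}}{z_1^{\,l(1-1/m)}}
=e^l\,y_1^{\,l(e/m-1)}\,(dy_1\wedge\dots\wedge dy_n)^{\otimes l},
\]
which is regular.
\end{proof}

\begin{thm}[Reduction to a Smooth Pair]\label{reduction}
Suppose that $n=\Var(f^\circ)>0$. There is a smooth pair $(Z,\Delta)$ of
dimension $n$ with the following properties.
\begin{enumerate}
\item It carries a non-zero $\cC$-tensor with values in $\sO_Z(-A)$, for some
nef and big divisor $A$.
\item There is an invertible subsheaf $\sG\subseteq\Omega^n_Y(\log D)$ with
$\kappa(\sG)\geq\kappa(K_Z+\Delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z$ be a smooth projective variety whose function field is the algebraic
closure, in $\bC(Y)$, of the function field of $\overline{\mu(Y^\circ)}$. Let
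$h:Y\dashrightarrow Z$ be the induced map. Then $\dim Z=n$, and the image of
$d\mu$ agrees generically with $h^*\Omega_Z$. Some power of the sheaf $\sL$ of
Theorem~\ref{VZ} has sections $s_0,\dots,s_n$ whose ratios
$s_1/s_0,\dots,s_n/s_0$ are algebraically independent. For a suitable $N\geq1$,
we regard the $s_i$ as sections of $\Omega_Y(\log D)^{\otimes N}$ lying
generically in $h^*\Omega_Z^{\otimes N}$.

These sections descend to $Z$. To see this, take a model $Y'$ of $Y$ on which
$h$ becomes a morphism $h'$ and the reduced preimage $D'$ of $D$ is snc. Over a
dense open set $Z_0\subseteq Z$, the variety $Y'$ and all strata of $D'$ are
smooth over $Z$, so that $h'^*\Omega_Z$ is a subbundle of
$\Omega_{Y'}(\log D')$. Thus $s_i$ is a regular section of
$h'^*\Omega_Z^{\otimes N}$ over $Z_0$. Since $h'_*\sO_{Y'}=\sO_Z$, we get
$s_i=h^*\tau_i$ for rational tensors $\tau_i$ on $Z$.

We have $\tau_i=g_i\tau_0$, where $g_0=1$ and $g_1,\dots,g_n\in\bC(Z)$ are
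algebraically independent. Replace $Z$ by a model on which
$g=(g_0:\dots:g_n):Z\to\bP^n$ is a morphism and $h$ is prepared, and let
$\Delta$ be the orbifold base. As $g$ is generically finite, $A=g^*\{x_0=0\}$ is
nef and big. By Proposition~\ref{compare}\eqref{down}, each $\tau_i$ is a
$\cC$-tensor. On the open set $g^{-1}\{x_i\neq0\}$ the sheaf $\sO_Z(-A)$ is
generated by $1/g_i$, and $\tau_0=(1/g_i)\,\tau_i$. Hence $\tau_0$ is a
$\cC$-tensor with values in $\sO_Z(-A)$. The second property is
Proposition~\ref{compare}\eqref{up}.
\end{proof}

\section{The isotriviality conjecture: Fujita approximation in place of minimal
models}\label{sec:last}

It remains to show that $K_Z+\Delta$ is big. In this section $Z$ is a smooth
projective variety of dimension $n\geq1$, and we use Notation~\ref{models}. The
idea of the first lemma is that adding $K_{W/Z}$ to $(n+1)P$ enlarges the moving
part, but does not change the push-forward to $Z$.

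\begin{lem}[Discrepancies and Loss of Volume]\label{key}
Let $\pi:W\to Z$ be a model, and let $P$ be a base point free and big divisor on
$W$ such that $P-K_Z$ is nef and big. Then
\[
K_{W/Z}\cdot P^{n-1}\leq(n+1)\bigl(\vol(\pi_*P)-P^n\bigr).
\]
\end{lem}

\begin{proof}
Put $R=K_{W/Z}$, which is effective and exceptional, and $T=P-K_Z$. Consider the
linear system
\[
|(n+1)P+R|=|K_W+T+nP|.
\]
Let $W=W_0\supset W_1\supset\dots\supset W_{n-1}=C$ be cut out by successive
general members of $|P|$. These are smooth varieties on which $T$ and $P$ are nef
and big. By Kawamata--Viehweg vanishing,
$H^1\bigl(W_i,K_{W_i}+T+(n-1-i)P\bigr)=0$ for $0\leq i\leq n-2$. By adjunction,
the restriction map
\[
H^0(W,K_W+T+nP)\longrightarrow H^0\bigl(C,K_C+(T+P)|_C\bigr)
\]
is therefore surjective. The system on the right is base point free, because
$(T+P)\cdot C\geq2$. So the base locus of $|(n+1)P+R|$ does not meet $C$.

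Resolve the base ideal and write $(n+1)P+R\sim M+F$, where $M$ is the moving
part and $F$ the fixed part. Since $F$ lies over the base locus,
$F\cdot P^{n-1}=0$. Since $(n+1)P$ is base point free, $F\leq R$. Hence
$(n+1)P\preceq M$, and~\eqref{mono} gives
\[
M^n-(n+1)^nP^n\geq(n+1)^{n-1}(R-F)\cdot P^{n-1}=(n+1)^{n-1}R\cdot P^{n-1}.
\]
Finally $M^n\leq\vol((n+1)P+R)\leq(n+1)^n\vol(\pi_*P)$, as $\pi_*R=0$.
\end{proof}

We apply the lemma to the approximation of~\cite{DEL00}. The upper bound in
Step~2 below uses Siu's inequality in the manner of~\cite{BFJ09}.

\begin{prop}[{Approximation with Small Discrepancy, cf.~\cite[Thm.~B]{Tru26}}]\label{approx}
Let $L$ be a big $\bQ$-divisor on $Z$. There are models $W_k\to Z$ and nef
$\bQ$-divisors $P_k$ on $W_k$ such that, as $k\to\infty$,
\[
P_k^n\geq\vol(L),\qquad
L\cdot P_k^{n-1}\leq n\vol(L)+O(1/k),\qquad
K_{W_k/Z}\cdot P_k^{n-1}=O(1/k).
\]
\end{prop}

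\begin{proof}
By homogeneity we may assume that $L$ is integral and $|L|\neq\emptyset$. Let
$\sJ_k$ and $G_0$ be as in Theorem~\ref{facts}\eqref{del}. Choose a very ample
divisor $H$ such that $H-K_Z$, $H+L$ and $G:=G_0+H$ are ample. Choose an integer
$c>0$ with $|cL-G|\neq\emptyset$. Put
\[
Q_j=\tfrac1j\Mov(jL),\qquad v=\sup_jQ_j^n=\vol(L),\qquad
v'=\sup_j\,G\cdot Q_j^{n-1}.
\]
The number $v'$ is finite because $Q_j\preceq H+L$. Since $Q_j\preceq Q_{ij}$
for all $i$ and $j$, both suprema are limits along the sequence $j=i!$.

\smallskip\noindent\textbf{Step 1: The approximation and its volume.} Let
$\pi:W_k\to Z$ be a model with $\sJ_k\cdot\sO_{W_k}=\sO_{W_k}(-E)$ for an
effective divisor $E$, and set
\[
P=kL+G-E.
\]
Then $P-H$ is base point free. Hence $P$ is base point free and big, and $P-K_Z$
and $P+L$ are nef and big. As $\sJ_k^{\,j}$ contains the base ideal of $|jkL|$,
we have $kQ_j\preceq kQ_{jk}\preceq kL-E$. Therefore
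\[
P^n\geq(kQ_j+G)^n\geq k^nQ_j^n+nk^{n-1}\,G\cdot Q_j^{n-1}
\]
for all $j$, and in the limit
\begin{equation}\label{lower}
P^n\geq k^nv+nk^{n-1}v'.
\end{equation}

\smallskip\noindent\textbf{Step 2: A matching upper bound.} Let
$Q=\frac1j\Mov(j(kL+G))$, for any $j$ for which this is defined. By the choice
of $c$ we have $Q\preceq(k+c)\,Q_{j(k+c)}$, so that
$G\cdot Q^{n-1}\leq(k+c)^{n-1}v'$. On the other hand $Q-G\preceq kL$, so Siu's
inequality gives $Q^n-n\,G\cdot Q^{n-1}\leq k^nv$. Taking the supremum over $j$
and using Theorem~\ref{facts}\eqref{fujita}, we obtain, for every $k\geq1$,
\begin{equation}\label{upper}
\vol(kL+G)\leq k^nv+n(k+c)^{n-1}v'.
\end{equation}

\smallskip\noindent\textbf{Step 3: Conclusion.} The right sides of
\eqref{lower} and~\eqref{upper} differ by $O(k^{n-2})$. Since
$\pi_*P\preceq kL+G$, Lemma~\ref{key} yields
\[
0\leq K_{W_k/Z}\cdot P^{n-1}\leq(n+1)\bigl(\vol(kL+G)-P^n\bigr)=O(k^{n-2}).
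\]
Applying \eqref{mono} to $P\preceq P+L$, and then \eqref{lower} together with
\eqref{upper} for $k+1$, we also get
\begin{align*}
L\cdot P^{n-1}\leq(P+L)^n-P^n&\leq\vol\bigl((k+1)L+G\bigr)-P^n\\
&\leq nk^{n-1}v+O(k^{n-2}).
\end{align*}
Thus $P_k=\frac1kP$ has the three required properties.
\end{proof}

\begin{thm}[Bigness of the Log Canonical Divisor]\label{final}
Let $(Z,\Delta)$ be a smooth pair of dimension $n$ carrying a non-zero
$\cC$-tensor $s$ of degree $N$ with values in $\sO_Z(-A)$, where $A$ is nef and
big. Then
\[
\vol(K_Z+\Delta)\geq\frac{A^n}{(nN)^n}>0.
\]
\end{thm}

\begin{proof}
Put $L_t=K_Z+\Delta+tA$, and fix a rational $t\geq0$ such that $L_t$ is big.
Apply Proposition~\ref{approx} to $L_t$. By the projection formula, the three
intersection numbers in that proposition do not change when $W_k$ is replaced by
a higher model. We may thus assume that $\pi:W_k\to Z$ is a log resolution of
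$(Z,\Delta)$.

Let $\Delta_k$ be the sum of the strict transform of $\Delta$ and the reduced
exceptional divisor. Then $\pi^*s$ is a $\cC$-tensor on $(W_k,\Delta_k)$ with
values in $\pi^*\sO_Z(-A)$. Indeed, nothing changes along a non-exceptional
divisor, and along an exceptional one $\pi^*s$ has at most logarithmic poles by
Remark~\ref{elem}. Moreover,
\[
K_{W_k}+\Delta_k+tA=L_t+R_k\qquad\text{with}\qquad0\leq R_k\leq2K_{W_k/Z}.
\]
The lower bound holds because an snc pair is log canonical. The upper bound
holds because $\Delta\geq0$ and every exceptional prime divisor occurs in
$K_{W_k/Z}$ with coefficient at least one.

In particular $K_{W_k}+\Delta_k+tA$ is big. Teissier's inequality, and
Theorem~\ref{bochner} on $(W_k,\Delta_k)$ with $B=tA$, now give
\[
(A^n)^{1/n}\,(P_k^n)^{(n-1)/n}\leq A\cdot P_k^{n-1}
\leq N\,(L_t+2K_{W_k/Z})\cdot P_k^{n-1}.
\]
Letting $k\to\infty$, we find $(A^n)^{1/n}\vol(L_t)^{(n-1)/n}\leq nN\vol(L_t)$.
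As $\vol(L_t)>0$, this means that
\begin{equation}\label{uniform}
\vol(L_t)\geq\frac{A^n}{(nN)^n}.
\end{equation}

Since $A$ is big, so is $L_t$ for large $t$. Let $t_0$ be the infimum of the
real $t\geq0$ for which $L_t$ is big. Then \eqref{uniform} holds for all
rational $t>t_0$, and by continuity it holds for $t=t_0$. So $L_{t_0}$ is big.
The big cone is open, which forces $t_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(Z,\Delta)$ and $\sG\subseteq\Omega_Y^n(\log D)$ from
Theorem~\ref{reduction}. By Theorem~\ref{final} the divisor $K_Z+\Delta$ is big,
so $\kappa(\sG)\geq n$. By Definition~\ref{special}, the base of a family that
is not isotrivial is therefore not special.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23}
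(2010), 405--468.

\bibitem[BFJ09]{BFJ09}
S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of
divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009),
279--308.

\bibitem[Cam04]{Ca04}
F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann.
Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem[CP15]{CP15}
F.~Campana and M.~P\u{a}un, \emph{Orbifold generic semi-positivity: an
application to families of canonically polarized manifolds}, Ann. Inst. Fourier
\textbf{65} (2015), 835--861.

\bibitem[CP16]{CP16}
F.~Campana and M.~P\u{a}un, \emph{Positivity properties of the bundle of
logarithmic tensors on compact K\"ahler manifolds}, Compos. Math. \textbf{152}
(2016), 2350--2370; arXiv:1407.3431.

\bibitem[CP19]{CP19}
F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational
stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129}
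(2019), 1--49.

\bibitem[CMZ26]{CMZ26}
S.~Casalaina-Martin and S.~Zhjeqi, \emph{Foliations, slope stability, and
positivity of log canonical bundles on Deligne--Mumford stacks},
arXiv:2605.26443.

\bibitem[Cla16]{Cla16}
B.~Claudon, \emph{Semi-positivity of logarithmic cotangent bundle and
Shafarevich--Viehweg's conjecture, after Campana, P\u{a}un, Taji\dots},
S\'eminaire Bourbaki, arXiv:1603.09568.

\bibitem[DEL00]{DEL00}
J.-P. Demailly, L.~Ein and R.~Lazarsfeld, \emph{A subadditivity property of
multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[Eno88]{Eno88}
I.~Enoki, \emph{Stability and negativity for tangent sheaves of minimal K\"ahler
spaces}, Geometry and analysis on manifolds, Lecture Notes in Math. 1339,
Springer, 1988, 118--126.

\bibitem[Fau19]{Fau19}
M.~Faulk, \emph{On Yau's theorem for effective orbifolds}, Expo. Math.
\textbf{37} (2019); arXiv:1710.11561.

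\bibitem[GT22]{GT22}
H.~Guenancia and B.~Taji, \emph{Orbifold stability and Miyaoka--Yau inequality
for minimal pairs}, Geom. Topol. \textbf{26} (2022), 1435--1482.

\bibitem[JK11a]{JK11a}
K.~Jabbusch and S.~Kebekus, \emph{Positive sheaves of differentials coming from
coarse moduli spaces}, Ann. Inst. Fourier \textbf{61} (2011), 2277--2290.

\bibitem[JK11b]{JK11b}
K.~Jabbusch and S.~Kebekus, \emph{Families over special base manifolds and a
conjecture of Campana}, Math. Z. \textbf{269} (2011), 847--878.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Ergeb. Math.
Grenzgeb. (3) 48--49, Springer, 2004.

\bibitem[Li21]{Li21}
C.~Li, \emph{K-stability and Fujita approximation}, arXiv:2102.09457.

\bibitem[Sch17]{Sch17}
C.~Schnell, \emph{On a theorem of Campana and P\u{a}un}, \'Epijournal G\'eom.
Alg\'ebrique \textbf{1} (2017), Art.~8.

\bibitem[Taj16]{Taj16}
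B.~Taji, \emph{The isotriviality of smooth families of canonically polarized
manifolds over a special quasi-projective base}, Compos. Math. \textbf{152}
(2016), 1421--1434; arXiv:1310.5391.

\bibitem[Tru26]{Tru26}
A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through
special Fujita approximations}, with an appendix by S.~Boucksom,
arXiv:2605.30063.

\bibitem[VZ02]{VZ02}
E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth
minimal models}, Complex geometry (G\"ottingen, 2000), Springer, 2002, 279--328.

\bibitem[Yau78]{Yau78}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the
complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978),
339--411.

\end{thebibliography}
\end{document}
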